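\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\begin{document}

\title{Universally Strategyproof Kidney Exchange with Priorities has Approximation Ratio Exactly 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Strategyproof Kidney Exchange with Priorities}
\institute{}
\maketitle

\begin{abstract}
A hospital in a joint kidney exchange may profit from withholding patient-donor pairs. For pairwise exchanges, the Mix-and-Match mechanism of Ashlagi, Fischer, Kash and Procaccia removes this incentive. It is universally strategyproof, that is, strategyproof for every outcome of its coin flips, but it may lose half of the transplants. Its authors guessed that the factor 2 is unavoidable, and asked what happens when the model is given weights. We prove that no universally strategyproof mechanism improves on the factor 2 once patients carry priorities. This holds even if the priorities are public, and so close to equal that they only break ties. The bound is tight, as a refinement of Mix-and-Match attains it for arbitrary priorities. If the weights are attached to exchanges instead of patients, we show that no finite ratio is possible, even with two hospitals and strategyproofness in expectation.
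\end{abstract}

\section{Introduction}

Many patients with kidney failure have a willing donor with whom they are incompatible. A Kidney Exchange Programme (KEP) lets two such patient-donor {\em pairs} swap donors. Larger pools allow more swaps, so hospitals and countries, which we call {\em agents}, have reason to merge their pools. An agent answers to its own patients, however, and it may serve them better by keeping some pairs to itself.

The following example is due to Roth, S\"onmez and \"Unver (see \citealp{afkp}). Seven pairs $v_1,\dots,v_7$ form a path, in which an edge stands for a possible swap. The first agent owns $v_1,v_4,v_5,v_6$ and the second owns $v_2,v_3,v_7$. Suppose the KEP always selects a maximum matching. The first agent can then have all of its pairs matched by withholding $v_5,v_6$ and matching these itself. The second agent achieves the same by withholding $v_2,v_3$. Since seven is odd, one of them gains by withholding. A {\em strategyproof} mechanism, under which withholding never pays, must therefore give up transplants. The question is how many.

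\cite{afkp} show that it suffices to give up half. Their mechanism, Mix-and-Match, splits the agents at random into two groups and forbids swaps between different agents of the same group. It is {\em universally} strategyproof: withholding does not pay even for an agent who knows the random choices. The mechanism looks wasteful, since it discards half of the swaps even when no two swaps conflict. Its authors nevertheless guessed, in the conference version, that the factor 2 is best possible for more than two agents. They also proposed to study weights, either on the patients or on the exchanges.

The known lower bounds come from small instances with two agents. \cite{afkp} and \cite{ar} prove a bound of 2 for deterministic mechanisms. The work closest to ours is by \cite{cfp}. They prove bounds of $3/2$ for universally strategyproof mechanisms and $5/4$ for mechanisms that are strategyproof in expectation, and they give a mechanism of the latter kind with ratio $3/2$ for two agents. They reach a bound of 2 for universally strategyproof mechanisms under an additional maximality assumption on the returned matching. Such an assumption excludes mechanisms that, like Mix-and-Match, discard available swaps. \cite{ek} reduce the variance of Mix-and-Match while keeping the ratio 2.

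Other work changes the question. \cite{ar}, \cite{tp} and \cite{bg} obtain positive results in random and semi-random graphs. \cite{cl} study Nash equilibria of the withholding game, with and without weights. \cite{sbs} prove that optimal withholding is $\Sigma_2^p$-complete when cycles of three pairs are allowed, but takes polynomial time for pairwise exchanges; in the pairwise case, complexity is thus no substitute for strategyproofness. \cite{ckkm} give a strategyproof mechanism with constant ratio for weighted matching in a model where each edge belongs to a single agent and nothing is matched privately.

In this paper, we study both kinds of weights. Weights on patients express {\em priorities}, such as waiting time or urgency, and go back to \cite{rsu}. Our main result is that, with priorities, the best ratio that universally strategyproof mechanisms can guarantee for all numbers of agents is exactly 2. The lower bound needs only priorities that are arbitrarily close to equal. Each agent then maximizes its number of transplants, as in the original model, and consults the priorities only to break ties. The instances on which a mechanism is shown to fail consist of disjoint edges and a bounded number of further nodes. So the apparent waste of Mix-and-Match is necessary: half of the swaps must sometimes be discarded although they conflict with nothing.

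Section~\ref{sec:problem} defines the problem, Section~\ref{sec:result} proves the lower bound, and Section~\ref{sec:mech} gives the matching mechanism. Section~\ref{sec:edge} shows that weights on exchanges admit no finite ratio at all.

\section{The problem}\label{sec:problem}

All graphs are simple and undirected. A node is a pair, and an edge is a possible swap. Each node has an identity, an owner among the agents $1,\dots,n$, and a {\em priority} $p(v)\in[1,W]$. An edge is {\em internal} if its endpoints have the same owner, and {\em shared} otherwise. A matching {\em covers} the endpoints of its edges. A deterministic {\em mechanism} assigns a matching to every such graph. It may use identities, owners and priorities in any way, and its running time is not restricted.

\begin{definition}[Priority KEP game]
{\bf Given:} A graph $G=(V,E)$ with priorities, a partition $V=V_1\cup\dots\cup V_n$ by owner (parts may be empty), and a mechanism.

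In the first phase, each agent $i$ reports a set $R_i\subseteq V_i$ and hides its other nodes. In the second phase, the mechanism selects a matching of $G[R_1\cup\dots\cup R_n]$. In the third phase, each agent matches its nodes that are still uncovered, hidden or not, among themselves so as to maximize its {\em utility}. This is the total priority of its nodes covered in the last two phases.
\end{definition}

For $W=1$ this is the game of \cite{afkp}, which is also used by \cite{bss}. In the Stackelberg game of \cite{sbs}, only hidden nodes are matched privately. Our mechanism is strategyproof in that variant too, whereas our lower bounds use the third phase as defined here.

\begin{definition}
A deterministic mechanism is {\em strategyproof} if, in every instance and for all reports of the others, reporting $V_i$ maximizes the utility of agent $i$. A randomized mechanism is {\em universally strategyproof} if it is a probability distribution over deterministic strategyproof mechanisms. It is {\em strategyproof in expectation} if reporting $V_i$ always maximizes the expected utility of agent $i$.

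A mechanism has {\em ratio} $\rho$ if, whenever all nodes are reported, the expected number of nodes covered in the end is at least $1/\rho$ times the number covered by a maximum matching.
\end{definition}

Measuring total priority instead of the number of covered nodes changes the ratio by a factor of at most $W$. Our lower bound holds for every $W>1$, so it applies to both measures.

\section{The result}\label{sec:result}

\begin{theorem}\label{th:main}
Let $W>1$ and $\rho<2$. If the number of agents is sufficiently large, no universally strategyproof mechanism for the Priority KEP game has ratio $\rho$.
\end{theorem}

The proof has two parts. In the first, we show that a deterministic strategyproof mechanism cannot let every two out of three agents trade regardless of what the third reports. In the second, we show that a ratio below 2 makes more than half of all pairs of agents trade. These pairs then contain a triangle, from which we extract a mechanism of the kind just excluded.

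\begin{proof}
{\bf Part 1: three agents.} Throughout this part, $\{i,j,k\}=\{1,2,3\}$. We use the complete tripartite graph $K_{4,4,4}$ as a blueprint. We call its vertices {\em sites} and its 48 edges {\em links}, and give each agent the four sites of one part. From it we construct a graph $\Gamma_i$ for each agent $i$. Let $q=10^4$ and $m=2^{60}$.

A {\em block} is a complete bipartite graph with
\[
\mbox{upper side } \{t_1,\dots,t_m,\beta,\delta\}\quad\mbox{and}\quad\mbox{lower side } \{s_1,\dots,s_m,\alpha,\gamma\}.
\]
The nodes $t_1,\dots,t_m$ are its {\em terminals}. For each link $\lambda$ between agents $i$ and $j$ and each index $h\in\{1,\dots,q\}$, we put one block in $\Gamma_i$ and one in $\Gamma_j$, and call the two {\em partners}. Next, consider a site of agent $i$. For every way of choosing one block of $\Gamma_i$ for each of the eight links at this site, $\Gamma_i$ has a {\em hub}: a node adjacent to the lower sides of the chosen blocks. Let $Z_{ij}$ be the set of terminals of $\Gamma_i$ in blocks of links between $i$ and $j$.

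Decreasing $W$ only strengthens the theorem, so we assume $W<1+1/N$, where $N$ is the number of nodes of $\Gamma_i$. An agent whose nodes lie in $\Gamma_i$ then always prefers to have more nodes covered. Every $\gamma$-node has priority $1$, every $\beta$-node has a priority strictly between $1$ and $W$, and all other nodes have priority $W$. For each link, the priorities of the $\beta$-nodes strictly increase with $h$ at one of its two agents, and strictly decrease with $h$ at the other.

A {\em local instance} consists of induced subgraphs of $\Gamma_1,\Gamma_2,\Gamma_3$ and of pairwise disjoint shared edges, each joining some $Z_{ij}$ to $Z_{ji}$.

\begin{definition}
A deterministic mechanism on local instances is {\em responsive} if it selects a shared edge whenever two agents report only its two endpoints, whatever the third agent reports.
\end{definition}

We will show that no such mechanism is strategyproof. Suppose, until the end of Part~1, that we have one that is. We often use the following immediate consequence.
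\begin{itemize}
\item[$(\star)$] Let $x$ be a shared edge between $i$ and $j$, and let $i$ report only its endpoint of $x$. Agent $j$ can have $x$ selected by doing the same. Hence, if $j$ cannot reach the resulting utility without $x$, then $x$ is also selected when $j$ hides nothing.
\end{itemize}

Choose a number $\ell(B)\in\{1,\dots,m\}$ for each block $B$, and an index $h(\lambda)\in\{1,\dots,q\}$ for each link $\lambda$, all uniformly and independently. For partners $B$ and $B'$, the edge between $t_{\ell(B)}$ in $B$ and $t_{\ell(B')}$ in $B'$ is a {\em candidate}. Of the $q$ candidates of link $\lambda$, the one with index $h(\lambda)$ is its {\em main edge}, and the others are {\em spare}. Let $\Theta_i$ consist of
\begin{itemize}
\item the nodes $\alpha,\beta,\gamma,\delta,t_1,\dots,t_{\ell(B)},s_1,\dots,s_{\ell(B)}$ of each block $B$ of $\Gamma_i$, and
\item for each site of $i$, the hub of the eight blocks that carry its main edges.
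\end{itemize}
On its own, agent $i$ can cover all nodes of $\Theta_i$ but four. If the endpoint of one main edge is covered by a shared edge, the hub can take its place in the block, and only three nodes remain uncovered.

Our first lemma says that an agent can trade with both others at once. Let $\lambda$ be a link between $i$ and $j$, and let $e$ be the main edge of a link between $j$ and $k$. Consider the instances in which $k$ reports $\Theta_k$, agent $i$ reports some nodes of $\Theta_i$ from the blocks of $\lambda$, and agent $j$ reports its endpoint of $e$ and some nodes of $\Theta_j$ from the blocks of $\lambda$. The shared edges are $e$ and the candidates of $\lambda$ whose endpoints are both reported. A candidate $x$ of $\lambda$ is {\em combinable with $e$} if, in one of these instances, the selected shared edges are exactly $x$ and $e$.

\begin{lemma}\label{lem:combine}
At most two candidates of $\lambda$ are not combinable with $e$.
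\end{lemma}

\begin{proof}
Suppose that three candidates $x,y,z$ are not. Agent $k$ reports $\Theta_k$ throughout. We assemble the node sets of $i$ and $j$ from the following {\em pieces}, where $u$ is a candidate, $t$ is the agent's endpoint of $u$, and all nodes come from the block of $t$:
\[
u^+=\{t,\alpha,\beta\},\qquad u^-=\{t,\alpha,\beta,\gamma\},\qquad u^*=\{t,\alpha,\beta,\gamma,\delta\}.
\]
The piece $e$ consists of $j$'s endpoint of $e$ alone. We write an instance as (pieces of $i$ $\mid$ pieces of $j$).

The {\em gain} of an agent is its utility minus what it can obtain on its own. Different pieces are not joined by internal edges, so the gain is a sum over the pieces. A piece whose shared edge is not selected contributes at most $0$, and a piece that is hidden entirely contributes $0$. If its shared edge is selected, $u^+$ contributes $p(\beta)\in(1,W)$ and $e$ contributes $W$, while $u^-$ contributes at most $-1$, with equality if $\gamma$ is hidden. Below, $u\in\{y,z\}$.

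\smallskip\noindent
{\em Step 1. If $j$ holds the piece $e$ and otherwise only pieces marked $+$ or $-$, the mechanism does not select exactly one of $x,y,z$.}
If $j$ reports $e$ alone, then $e$ is the only shared edge, and it is selected by $(\star)$ applied to $k$. So $j$ gains at least $W$ when it hides nothing. A single candidate does not provide that much. It would have to be selected together with $e$, and would then be combinable.

\smallskip\noindent
{\em Step 2. In $(x^+u^+\mid x^+u^+e)$, both $x$ and $u$ are selected.}
First consider $(x^+u^+\mid x^+u^+)$. By $(\star)$, each agent can obtain the edge it prefers by reporting only that endpoint. The priorities of the $\beta$-nodes make the two agents prefer different edges, so both edges are selected. In $(x^+u^+\mid x^+u^+e)$, agent $j$ can therefore gain more than $2>W$ by hiding $e$. Hence some candidate is selected, and by Step~1 both are.

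\smallskip\noindent
{\em Step 3. In $(x^+u^-\mid x^+u^+e)$, the edges $x$, $u$ and $e$ are all selected. For $u=y$, the same holds if $i$ additionally holds $z^*$.}
By hiding $\gamma$ from $u^-$, and all of $z^*$ if present, agent $i$ reaches Step~2 and has a positive gain. So $x$ is selected, and by Step~1 so is $u$.

Suppose that $e$ is not. Give $j$ one more node, the $\alpha$-node adjacent to its endpoint of $e$. In the new instance, $j$ has all its nodes covered if it hides this node. Therefore $x$ and $u$ are selected in the new instance as well. But $i$ does better there by reporting only its endpoint of $x$. Indeed, $e$ no longer brings $j$ any gain, so $x$ is selected by $(\star)$, and $i$ avoids the loss on $u^-$. This contradicts strategyproofness.

\smallskip\noindent
{\em Step 4. In $(x^+z^-\mid x^+y^+z^-e)$, both $x$ and $z$ are selected.}
By hiding $y^+$ and the node $\gamma$ of $z^-$, agent $j$ reaches Step~3 and gains more than $W$. So $x$ is selected, and by Step~1 so is $z$.

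\smallskip
Now consider $(x^+y^-z^*\mid x^+y^+z^-e)$. If $j$ hides $z^-$, Step~3 shows that all of its nodes end up covered. If $i$ hides $y^-$ and the node $\delta$ of $z^*$, Step~4 shows the same for $i$, because $z^*$ without $t$ is a $K_{2,2}$. Hence all nodes of both agents are covered when nothing is hidden. The piece $y^+$ of $j$ has three nodes, so $y$ is selected. The piece $y^-$ of $i$ has four nodes, so $y$ is not selected. This is a contradiction.\qed
\end{proof}

For a set $\omega$ of links, let $G(\omega)$ be the local instance on $\Theta_1\cup\Theta_2\cup\Theta_3$ whose shared edges are all spare edges and the main edges of the links in $\omega$. Define
\[
g_i(\omega)=4-(\mbox{number of nodes of $\Theta_i$ that end up uncovered in $G(\omega)$}).
\]
An agent can hide nodes but not edges. Property (b) below shows that it can nevertheless obtain the effect of deleting a link.

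\begin{lemma}\label{lem:props}
For some choice of the numbers $\ell(B)$ and $h(\lambda)$, the following statements hold for all $\omega$ and all $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}
\item[(a)] The value $g_i(\omega)$ is at least $0$, and at most the number of sites of $i$ that lie on links of $\omega$. The sum $g_1(\omega)+g_2(\omega)+g_3(\omega)$ is even.
\item[(b)] If $\lambda\in\omega$ contains a site of $i$, then $g_i(\omega)\ge g_i(\omega\setminus\{\lambda\})$.
\item[(c)] Let $\lambda\in\omega$ join a site of $i$ to a site $v$ of $j$. If the links of $\omega$ between $j$ and $k$, if any, all contain the same site $v'\ne v$ of $j$, then $g_i(\omega)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This holds for every choice. The lower bound follows by hiding everything. The graph induced by $\Theta_i$ is bipartite, with the hubs on the upper side. It has one component per site, in which the upper side is larger by one, and one balanced component per spare edge. All terminals are on the upper side. Hence, in any outcome,
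\begin{equation}\label{eq:upper}
g_i\ \le\ \#\{\mbox{sites of $i$ with a selected main edge}\}-\#\{\mbox{selected spare edges at $i$}\}.
\end{equation}
The sum is even because $G(\omega)$ has an even number of nodes.

(b) Let $B$ be the block of $i$ that carries the main edge of $\lambda$. Fix all choices except $\ell=\ell(B)$. Let $\varphi(\ell)$ be the resulting value of $g_i(\omega\setminus\{\lambda\})$. No shared edge meets $B$ in this instance, so the definition makes sense for $\ell=0$ too. Agent $i$ can hide $t_\ell$ and $s_\ell$ and match them with each other. Doing so in $G(\omega\setminus\{\lambda\})$ gives $\varphi(\ell)\ge\varphi(\ell-1)$. Doing so in $G(\omega)$ removes the main edge of $\lambda$, and gives $g_i(\omega)\ge\varphi(\ell-1)$.

Thus $\varphi$ is nondecreasing with values in $\{0,\dots,4\}$, and (b) can fail only if $\varphi(\ell)>\varphi(\ell-1)$. This has probability at most $4/m$. There are $96\cdot2^{47}$ triples $(\lambda,i,\omega)$, so (b) fails for one of them with probability less than $1/2$.

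(c) Which candidates of $\lambda$ are combinable with a main edge $e$ between $j$ and $k$ does not depend on $h(\lambda)$. By Lemma~\ref{lem:combine}, the main edge of $\lambda$ fails to be combinable with $e$ with probability at most $2/q$. There are $48\cdot2\cdot16$ such events, so one of them occurs with probability less than $1/2$. Fix a choice for which none occurs and (b) holds.

Let $x$ be the main edge of $\lambda$. If $\omega$ has no link between $j$ and $k$, agent $i$ reports only its endpoint of $x$. Then $x$ is selected, by $(\star)$ and \eqref{eq:upper}, and $g_i(\omega)\ge1$ follows.

Otherwise, let $e$ be the main edge of such a link. Let $R_i$ and $R_j$ be reports showing that $x$ is combinable with $e$, and let $i$ report $R_i$. By reporting $R_j$, agent $j$ would have exactly $x$ and $e$ selected. It would then reach $g_j=2$: the blocks are complete bipartite, so any internal edges selected in them can be completed, using the hidden hubs of $v$ and $v'$. Hence $j$ also reaches $g_j\ge2$ when it reports $\Theta_j$. By \eqref{eq:upper}, this requires that $x$ is selected and that no spare edge at $j$ is. So $x$ is the only selected shared edge at $i$. Completing the matching in the same way, $i$ reaches $g_i=1$.\qed
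\end{proof}

\begin{lemma}\label{lem:three}
No deterministic mechanism on local instances is both responsive and strategyproof.
\end{lemma}

\begin{proof}
We show that (a), (b) and (c) are contradictory. Number the sites of each agent by $\mathbb{Z}_4$, and consider the 16 triangles of the form $(u,v,u+v)$. Any two of them share at most one site. By (a), each triangle $\omega$ has a site whose owner $i$ has $g_i(\omega)=0$. There are only 12 sites, so two triangles have such a site in common. After renaming the agents, these triangles are $abc$ and $a'b'c$, where $a\neq a'$ belong to agent 1, $b\neq b'$ belong to agent 2, $c$ belongs to agent 3, and $g_3=0$ on both.

On $\{ba,ac\}$ we have $g_3=0$ by (b), and $g_1=1$ by (c). Parity gives $g_2=1$. On
\[
P=\{ba,\ ac,\ cb'\}
\]
we therefore have $g_2\ge1$ by (b). Applying (c) with $j=2$ to the links $ab$ and $cb'$ gives $g_1=g_3=1$. By parity, $g_2(P)=2$. Symmetrically, $g_1(P')=2$ for $P'=\{a'b',b'c,ca\}$. Next, consider
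\[
I=\{a'b,\ ac,\ cb'\}.
\]
Applying (c) to $a'b$ in both directions, and to $cb'$ with $j=2$, gives $g_1,g_2\ge1$ and $g_3=1$. By parity, $g_1(I)=2$ or $g_2(I)=2$. Exchanging agents 1 and 2, $a$ with $b'$, and $a'$ with $b$ preserves $I$ and swaps $P$ with $P'$. So we may assume that $g_1(I)=2$.

Finally, let $J=I\cup\{ab\}=P\cup\{a'b\}$. By (a) and (b), $g_1(J)=g_2(J)=2$. Applying (c) to $cb'$ with $j=2$ gives $g_3(J)=1$. The sum is 5, which contradicts (a).\qed
\end{proof}

\medskip\noindent
{\bf Part 2: many agents.} Suppose that a universally strategyproof mechanism for $n$ agents has ratio $\rho$. Choose $\varepsilon>0$ with $1/\rho\ge1/2+4\varepsilon$. We use three classical facts.
\begin{itemize}
\item A graph on $r$ vertices with more than $r^2/4$ edges contains a triangle \citep{mantel}. We fix an even $r\ge4$ with $2\varepsilon(r-1)>1$.
\item For all $s$ and all sufficiently large $\mu$, a bipartite graph with $\mu$ vertices on each side and at least $\varepsilon\mu^2$ edges contains $K_{s,s}$ \citep{kst}. We fix such a $\mu$ for $s=2|Z_{12}|$.
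\item For any number of colours and all sufficiently large $Q$, every colouring of $\{1,\dots,Q\}^3$ is constant on some product of three two-element sets \citep{erdos}. We fix such a $Q$, taking as colours the finitely many deterministic mechanisms on local instances.
\end{itemize}

Let $U$ be the following graph. It has $\mu$ pairwise non-adjacent terminals of priority $W$. For each $i\in\{1,2,3\}$ and each injection of the terminals of $\Gamma_i$ into these $\mu$ nodes, it has a separate copy of the other nodes of $\Gamma_i$, attached accordingly. Thus any choice of terminals extends to an induced copy of $\Gamma_i$. Let $\sigma$ be the number of node subsets of $U$, and fix integers $d$ and $L$ with
\begin{equation}\label{eq:const}
2^{\mu^2}\left(\frac{\sigma}{d+1}+\frac{Q}{L}\right)\le\frac{\varepsilon}{r}.
\end{equation}
None of these constants depends on $n$.

Responsiveness concerns every report of the third agent, while the mechanism may let different pairs of agents trade for different reports. To overcome this, we conceal the relevant part of a report among decoys.

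Each agent receives $Ld+1$ disjoint copies of $U$. Uniformly at random, and independently for all agents, we declare one copy {\em live} and split the others into groups $D_1,\dots,D_L$ of $d$ copies each. For $\tau=1,\dots,L$, let $O_\tau$ consist of all nodes in $D_1,\dots,D_{\tau-1}$ and in $Y_1,\dots,Y_{\tau-1}$. Here $Y_\tau$ is a set of $|O_\tau|$ further nodes of priority 1, adjacent to each other and to all of $O_\tau$. The identities of all nodes are fixed before the random choices are made.

A {\em report of level $\tau$} consists of $O_\tau\cup Y_\tau$, together with an arbitrary subset of the live copy and of each copy in $D_\tau$. Its nodes in the live copy form its {\em live part}. No edge joins the live part to the rest. Observe that
\begin{equation}\label{eq:repair}
\mbox{every matching within $O_\tau$ extends to a perfect matching of $O_\tau\cup Y_\tau$.}
\end{equation}
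Indeed, the uncovered nodes of $O_\tau$ can be matched into $Y_\tau$, and this leaves an even number of nodes of the clique $Y_\tau$.

We may assume that $n$ is even, by giving one agent no nodes if necessary. Draw a deterministic strategyproof mechanism $\mathcal{M}$ from the given distribution. Independently, choose a uniformly random sequence of $r$ distinct {\em special} agents, and a uniformly random perfect matching on the other agents.
\begin{itemize}
\item Each non-special agent reports one random terminal of its live copy. The terminals of two matched agents are joined by an edge.
\item Each special agent draws a uniformly random level, and then a uniformly random report of that level. It has no shared edges.
\end{itemize}
Let $i$ and $j$ be special, and let $x$ and $y$ be terminals of their live copies. The {\em test instance} for $(x,y)$ arises by replacing the reports of $i$ and $j$ by $\{x\}$ and $\{y\}$, and adding the edge $xy$. Let $A_{ij}$ be the set of all $(x,y)$ such that $\mathcal{M}$ selects $xy$ in the test instance. We call $\{i,j\}$ {\em active} if $|A_{ij}|\ge\varepsilon\mu^2$. In the next two lemmas, $i,j,k$ are the agents at given positions of the random sequence.

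\begin{lemma}\label{lem:active}
If $n$ is sufficiently large, $\{i,j\}$ is active with probability at least $1/2+2\varepsilon$.
\end{lemma}

\begin{proof}
Choose $x$ and $y$ uniformly. The test instance has $n'=(n-r)/2+1$ disjoint shared edges, and the number of its other nodes is bounded independently of $n$. The expected number of selected shared edges is thus at least $n'/\rho-O(1)$. Given the test instance, each of the $n'$ edges is equally likely to be $xy$. So $xy$ is selected with probability at least $1/\rho-O(1/n)\ge1/2+3\varepsilon$. This probability is the expectation of $|A_{ij}|/\mu^2$, which is at most $\varepsilon$ plus the probability that $\{i,j\}$ is active.\qed
\end{proof}

Let $k$ be a third special agent. Keeping everything else fixed, we regard $A_{ij}$ as a function of the report of $k$. It takes at most $2^{\mu^2}$ values. A level $\tau$ is {\em complete} for a value $A$ if every subset of $k$'s live copy is the live part of some report of level $\tau$ that has value $A$. We say that $k$ is {\em neutral} for $\{i,j\}$ if at least $Q$ levels are complete for the value of the report that $k$ has drawn.

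\begin{lemma}\label{lem:neutral}
Agent $k$ is neutral for $\{i,j\}$ with probability at least $1-\varepsilon/r$.
\end{lemma}

\begin{proof}
Condition on all random choices other than $k$'s live copy, groups, level and report.

We first bound the probability that the drawn level $\tau$ is not complete for the drawn value. Condition further on $\tau$, on $D_1,\dots,D_{\tau-1}$, and on the set of $d+1$ copies formed by $D_\tau$ and the live copy. The report is now determined by $d+1$ independent uniform subsets, one for each of these copies. The live copy is uniform among the $d+1$, and independent of the report.

Fix a value $A$. Let $b$ be the number of these copies in which some subset occurs in no report of value $A$. The value $A$ has probability at most $(1-1/\sigma)^b$, and $\tau$ fails to be complete for $A$ exactly if the live copy is one of these $b$ copies. Both happen with probability at most
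\[
\left(1-\frac1\sigma\right)^{b}\frac{b}{d+1}\le\frac{\sigma}{d+1}.
\]

Next, condition instead on the live copy and all groups. This determines which levels are complete for $A$. If there are fewer than $Q$ of them, the drawn level is among them with probability at most $Q/L$.

If $k$ is not neutral, one of these two events occurs for the drawn value. Summing over all values $A$ and using \eqref{eq:const} proves the lemma.\qed
\end{proof}

Join two special agents if they form an active pair for which all other special agents are neutral. By Lemmas~\ref{lem:active} and~\ref{lem:neutral}, the expected number of joined pairs is at least
\[
\left(\frac12+\varepsilon\right)\binom r2>\frac{r^2}{4}.
\]
We fix an outcome of all random choices, including $\mathcal{M}$, in which the joined pairs contain a triangle. We name its agents $1,2,3$. From now on, all other agents keep their reports, and again $\{i,j,k\}=\{1,2,3\}$.

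Each of $A_{12},A_{13},A_{23}$ contains a complete bipartite graph with $2|Z_{12}|$ terminals on each side. We can therefore place an induced copy of $\Gamma_i$ in the live copy of each agent $i$, with $Z_{ij}$ and $Z_{ik}$ disjoint, such that $Z_{ij}\times Z_{ji}\subseteq A_{ij}$ for all $i\ne j$. Agent $k$ has $Q$ levels that are complete for $A_{ij}$. For each such level $\tau$ and each node set $X$ of $\Gamma_k$, fix a report $R_k(X,\tau)$ of level $\tau$ that has live part $X$ and value $A_{ij}$.

Each triple $(\tau_1,\tau_2,\tau_3)$ of these levels defines a mechanism on local instances. Given node sets $X_1,X_2,X_3$ and shared edges between them, it runs $\mathcal{M}$ on the reports $R_i(X_i,\tau_i)$ with these shared edges, and returns the selected edges within $X_1\cup X_2\cup X_3$. By the choice of $Q$, each agent $i$ has two levels $\tau_i'<\tau_i$ such that all eight combinations define the same mechanism $\mathcal{N}$.

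{\em The mechanism $\mathcal{N}$ is strategyproof.} Let $X'\subseteq X$. Under $\mathcal{M}$, an agent $i$ that holds $R_i(X,\tau_i)$ can report $R_i(X',\tau_i')$. Outside the live part, this report lies within $O_{\tau_i}$. By \eqref{eq:repair}, the agent can afterwards cover all of $O_{\tau_i}\cup Y_{\tau_i}$. It can also match its hidden nodes in $D_{\tau_i}$ optimally. Outside the live part it thus obtains the largest possible utility. As $\mathcal{M}$ is strategyproof, its utility within the live part cannot increase. There, the two reports produce exactly the outcomes of $\mathcal{N}$ for $X$ and for $X'$.

{\em The mechanism $\mathcal{N}$ is responsive.} Let $x\in Z_{ij}$ and $y\in Z_{ji}$ be joined, and let $k$ report $R_k(X,\tau_k)$ for any $X$. This report has value $A_{ij}$, so $\mathcal{M}$ selects $xy$ if $i$ and $j$ report $\{x\}$ and $\{y\}$. Now let $j$ hold $R_j(\{y\},\tau_j)$. By reporting $\{y\}$, it has $y$ covered and matches its other nodes optimally. It cannot do equally well without $xy$, so $xy$ is also selected when $j$ hides nothing. The same argument then lets us replace the report of $i$ by $R_i(\{x\},\tau_i)$. Hence $\mathcal{N}$ selects $xy$.

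This contradicts Lemma~\ref{lem:three}, and the theorem follows.\qed
\end{proof}

The ratio was used only on test instances, which consist of isolated edges and a bounded number of other nodes. This justifies the claim in the introduction about swaps that conflict with nothing.

\section{A mechanism with ratio 2}\label{sec:mech}

We now show that Theorem~\ref{th:main} is tight. The mechanism is Mix-and-Match \citep{afkp}, with a selection rule that takes priorities into account.

Each agent is placed independently and uniformly in one of two groups $A$ and $B$. A matching of the reported graph is {\em admissible} if its internal edges form a maximum matching of $G[R_i]$ for each $i$, and each of its shared edges joins the two groups. List the agents of $A$ by index, followed by those of $B$. The mechanism selects an admissible matching whose vector of utilities is lexicographically largest.

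This rule appears to favour $A$. The next lemma, a variant of the theorem of \cite{md}, shows that it does not.

\begin{lemma}\label{lem:md}
For admissible matchings $M$ and $M'$, some admissible matching covers all nodes of group $A$ that $M$ covers, and all nodes of group $B$ that $M'$ covers. Moreover, if $|M'|>|M|$, some admissible matching covers a proper superset of the nodes that $M$ covers.
\end{lemma}

The proof is given in the appendix.

\begin{theorem}\label{th:upper}
For every $W\ge1$ and every number of agents, this mechanism is universally strategyproof and has ratio $2$.
\end{theorem}

\begin{proof}
Fix the groups. By Lemma~\ref{lem:md}, the selected matching is lexicographically best for each group separately.

Consider an agent $i$, and the agents that precede it in its own group. The best utility vector of these agents does not depend on the report of $i$, since deleting the shared edges of $i$ does not affect them. Let $M'$ be the matching that results after the third phase when $i$ hides some nodes. Using augmenting paths, turn its edges within $V_i$ into a maximum matching of $G[V_i]$, and delete the shared edges at nodes that thereby become covered internally. The result is admissible for the report $V_i$. It covers every node of $i$ that $M'$ covers, and it gives the preceding agents their best utility vector. Hence reporting $V_i$ gives $i$ at least as much as $M'$ does.

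By the second part of Lemma~\ref{lem:md}, the selected matching is a largest admissible one. The ratio now follows as in \cite{afkp}. Take a maximum matching of $G$, with $a$ internal and $b$ shared edges. Make its internal edges maximum for every agent, using $c$ augmentations in total. Each augmentation destroys at most two shared edges. Each remaining shared edge joins the two groups with probability $1/2$. So the expected size of a largest admissible matching is at least $a+c+(b-2c)/2\ge(a+b)/2$.\qed
\end{proof}

The same proof shows that an agent cannot gain by misreporting the priorities of its own patients.

\section{The game with weights on exchanges}\label{sec:edge}

The value of a transplant may also depend on the exchange, for instance through its probability of success. We therefore give each edge a public weight in $[1,W]$, and let a covered node contribute the weight of its edge to the utility of its owner. An internal edge thus counts twice. The phases of the game are unchanged. In this model, arbitrarily small differences in weight rule out every guarantee.

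\begin{theorem}\label{th:edge}
Let $W>1$, and consider a mechanism for two or more agents that is strategyproof in expectation. For every $c>0$, there is an instance consisting of a single shared edge that is selected with probability less than $c$. In particular, the mechanism has no finite ratio.
\end{theorem}

The proof is given in the appendix.

\section{Conclusion}

We have determined what strategyproofness costs in two weighted versions of pairwise kidney exchange. With priorities on patients, universal strategyproofness costs exactly half of the transplants in the worst case. The proof also explains why splitting the agents into two groups is the right design: the obstacle to strategyproofness is a triangle of trading agents, and a bipartition avoids triangles at the least cost. With weights on exchanges, no fraction of the transplants can be guaranteed.

Theorem~\ref{th:main} does not establish the guess of \cite{afkp} in full. It does not cover exactly equal priorities, since Lemma~\ref{lem:combine} relies on agents breaking ties. Nor does it cover mechanisms that are only strategyproof in expectation. Finally, the number of agents in our proof is very large, and it would be useful to know how quickly the best ratio approaches 2.

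\section*{Appendix - Additional Proofs}

\subsection*{Proof of Lemma~\ref{lem:md}}

\begin{proof}
The symmetric difference of $M$ and $M'$ consists of alternating paths and cycles. Every maximal run of internal edges in it has even length, since a run of odd length would augment one of the two maximum matchings of its agent. Hence we may choose between $M$ and $M'$ on each component separately, keep the common edges, and obtain an admissible matching.

If $|M'|>|M|$, some component is an augmenting path for $M$. Choosing $M'$ on that component only proves the second claim.

For the first claim, only the endpoints of paths matter. On a path without shared edges, choose $M$ if its agent is in $A$, and $M'$ otherwise. On any other path, the shared edges alternate between $M$ and $M'$, because the internal runs are even. We can thus orient the path so that its shared edges in $M$ lead from $A$ to $B$, and those in $M'$ from $B$ to $A$. Its last node is then either a node of $A$ covered only by $M'$, or a node of $B$ covered only by $M$. In both cases it need not be covered. We choose the matching that covers the first node.\qed
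\end{proof}

\subsection*{Proof of Theorem~\ref{th:edge}}

\begin{proof}
Suppose that every instance consisting of a single shared edge has this edge selected with probability at least $c$, where $0<c\le1$. We use two agents. Fix an integer $k>6/c$, and an integer $s$ with $\eta:=1/(2s)\le W-1$. For $t=1,\dots,k$, let $\delta_t=\eta\,(c/2)^{k-t}$. The shared edges are $x_ty_t$, of weight $1+\delta_t$, where $x_t$ belongs to agent 1 and $y_t$ to agent 2. As before, the gain of an agent is its utility minus what it can obtain on its own.

A {\em tail} is a path $v_1,\dots,v_{2s+1}$ whose edge weights alternate $1+\eta,1,\dots,1+\eta,1$. A node is attached to it by an edge of weight 1 to $v_1$. A tail alone yields utility $2s(1+\eta)=2s+1$. With an attached node, it yields $2s+2$.

{\em Agent 1} holds $x_1,\dots,x_k$, one tail to which all of them are attached, and $k-1$ further nodes, each joined to all $x_t$ by edges of weight 1. Losing a first node $x_t$ to a shared edge reduces its best internal utility by 1, and each further one reduces it by 2. So if the selected shared edges have the nonempty index set $X$, its gain is at most
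\begin{equation}\label{eq:gain}
\sum_{t\in X}\delta_t-(|X|-1)\ \le\ 1-|X|/2.
\end{equation}
Hiding everything gives gain $0$. Hence the expected number of selected shared edges is at most 2 whenever agent 1 hides nothing.

{\em Agent 2} has two gadgets for each $t$. The {\em small gadget} is a tail with $v_0=y_t$ attached. It contributes at most $\delta_t$ to the gain if $x_ty_t$ is selected, and at most $0$ otherwise. Equality holds if $y_t$ is its only reported node.

The {\em large gadget} extends the small one by a second path $\bar v_0,\dots,\bar v_{2s+1}$, in which the weights $1$ and $1+\eta$ are interchanged. It also has all edges $v_a\bar v_a$, and an edge from $\bar v_0$ to a new node $z$, each of weight $1+\eta/2$. Define nonnegative numbers
\[
\pi(v_{2a})=2a\eta,\quad \pi(v_{2a+1})=2-2a\eta,\quad \pi(\bar v_a)=2+\eta-\pi(v_a),\quad \pi(z)=0.
\]
The utility of every edge $uv$ of the gadget is $\pi(u)+\pi(v)$. So no internal matching yields more than the sum of all $\pi$-values, and the edges $v_a\bar v_a$ attain this sum. The large gadget thus contributes at most $1+\delta_t$ to the gain if $x_ty_t$ is selected, and at most $0$ otherwise.

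Equality holds if only the small gadget is reported, whatever the mechanism selects in it. Indeed, the agent copies each selected internal edge to the second path, matches each uncovered $v_a$ with $\bar v_a$, and matches $\bar v_0$ with $z$ if $x_ty_t$ was selected. This covers every node of positive $\pi$-value by an internal edge.

Let $F_t$ consist of the large gadgets $1,\dots,t$. Let $S_t$ consist of $F_{t-1}$ and the small gadget $t$. Denote by $f_t$ and $f'_t$ the expected gains of agent 2 when it holds $F_t$ and $S_t$, respectively, and nobody hides anything. Thus $f_0=0$. Let $a_t$ be the probability that $x_ty_t$ is selected in the instance with $S_t$.

We claim that $a_t\ge c/2$. Suppose agent 1 reports only $x_t$ against $S_t$. Agent 2 could gain at least $c\delta_t$ by reporting only $y_t$, so $x_ty_t$ is selected with probability at least $c$. Agent 1 can therefore gain $c\delta_t$, and it must gain this much when it hides nothing. By \eqref{eq:gain}, only outcomes with a single shared edge give it a positive gain, and an edge of index below $t$ gives at most $c\delta_t/2$. Hence $a_t\delta_t+c\delta_t/2\ge c\delta_t$, which proves the claim.

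An agent holding $S_t$ can hide the small gadget, so $f'_t\ge f_{t-1}$. An agent holding $F_t$ can report $S_t$. The first $t-1$ gadgets then contribute what they do for an agent holding $S_t$, while the last contributes $(1+\delta_t)a_t$ instead of at most $\delta_ta_t$. Therefore
\[
f_t\ \ge\ f'_t+a_t\ \ge\ f_{t-1}+c/2,
\]
and so $f_k\ge kc/2>3$. On the other hand, at most 2 shared edges are selected in expectation, and each contributes at most $3/2$. Thus $f_k\le3$, a contradiction.\qed
\end{proof}

\end{document}
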